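# Charge Transport in Strongly Disordered Optical Lattices Beyond the Hubbard-Band Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi gases in disordered optical lattices realize the Anderson-Hubbard model without a bath. Disorder suppresses their center-of-mass response to a force. Scarola and DeMarco used the Hubbard-I approximation to attribute this suppression to Anderson localization of Hubbard-band quasiparticles. We treat the same model without any decoupling, for any interaction, trap and dimension, with bounds uniform in system size. For hopping $t$ and large disorder strength $\Delta$, we prove that the charge distribution of every initial state stays frozen for times up to $t^{-1}\exp[c\ln^2(\Delta/t)]$, although spins exchange much sooner. At longer times the drift velocity is smaller than every power of $t/\Delta$. We also derive the leading strong-disorder form of the velocity after a pulse, with a rigorous error bound, at temperatures well above $t$. It decays as a power of $\Delta$, with no threshold, and it oscillates with the pulse length at frequencies that the density does not renormalize.

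## I. Introduction

A sufficiently strong random potential stops the diffusion of a single particle [1]. Whether it also stops an interacting gas is a central question in quantum transport. Perturbation theory suggests that it can [2], and localization has been proved for a fixed number of particles [3]. At non-zero density and temperature, the known results that hold for all times concern spin chains [4,5]. In higher dimensions rare regions are expected to restore transport [6]. The Hubbard model has a further instability, because spin-independent disorder leaves the spins mobile [7] and they can act as a bath for the charge [8].

One can instead ask how slow transport must be. De Roeck and Huveneers showed how to bound currents to all orders in perturbation theory [9]. For a spin chain with disorder $\Delta$ and coupling $t$, De Roeck, Huveneers, Meeus and Prośniak constructed quantities that are nearly conserved up to times $\exp(cL^{2-\epsilon})$, where $L=\ln(\Delta/t)$ [10].

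The closest work is that of McDonough, Lemm and Lucas, who proved non-perturbatively slow spreading of correlations in any dimension $d$ [11]. Their expansion reaches an order proportional to the radius of a resonance-free region. Level counting limits this radius to order $L^{1/d}$, which corresponds to times $\exp[O(L^{1+1/d})]$. Both Refs. [10] and [11] rely on non-resonant local levels. The spin degeneracy of the Hubbard model violates this condition everywhere.

Optical lattices probe precisely this case. Kondov et al. pulsed a disordered three-dimensional Fermi gas and found that its velocity falls below their resolution at strong disorder [12]. Scarola and DeMarco reproduced the suppression using equations of motion decoupled at the Hubbard-I level [13,14], solved on up to $11^3$ sites. They interpreted it as evidence for a quasiparticle mobility edge. The decoupling comes with no error estimate, and the calculation covers only the duration of the pulse.

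In this article we replace that approximation with two rigorous results for the full model. First, charge is frozen up to times $t^{-1}\exp(cL^2)$ in every dimension, for every interaction strength and every state. This time scale exceeds that of Ref. [10], and the one just estimated for Ref. [11] when $d\ge2$. Second, we compute the pulse response at strong disorder. It is carried by resonant pairs of sites. The pair picture is due to Mott [15], and two-site ensembles have been used for the Anderson-Hubbard density of states [16]. Our contribution is to prove that pairs give the leading response of the interacting lattice, and to evaluate that response.

Sec. II defines the model. Sec. III shows that charge resonances form small clusters, and Sec. IV uses them to build almost conserved charges. Secs. V and VI reduce the dynamics during a pulse, and then the initial state, to two sites. Sec. VII presents the results for center-of-mass motion and compares them with Hubbard-band theory. Sec. VIII discusses their limits.

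## II. Model and Parameter Regimes

We consider two-component fermions on a finite set $\Lambda\subset\mathbb Z^d$ of $N_s$ sites. We set $\hbar$, $k_B$ and the lattice spacing to one. The Hamiltonian is $H=H_0+K$, with

$$
H_0=\sum_j\left(\mu_jn_j+Un_{j\uparrow}n_{j\downarrow}\right),\qquad
K=-t\sum_{\langle jj'\rangle,\sigma}\left(c^\dagger_{j\sigma}c_{j'\sigma}+\text{h.c.}\right). \tag{1}
$$

Here $\mu_j=w_j+\epsilon_j$. The non-random energies $w_j$ are arbitrary and include the trap and chemical potential. The $\epsilon_j$ are independent, with a density $P\le1/\Delta$ whose total variation is at most $2/\Delta$. This covers both the exponential and the box distribution of Ref. [13]. We write $\mathbb E$ for the disorder average, assume $\Delta\ge3t$, and define

$$
\alpha=t/\Delta,\qquad L=\ln(\Delta/t).
$$

A force $F$ changes $H$ to $H_F=H-FX$, where $X=\sum_jx_jn_j$. For $N$ atoms the center-of-mass velocity at time $\tau$ is

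$$
V_{\rm C.O.M.}(\tau)=N^{-1}\,\mathbb E\langle\dot X(\tau)\rangle . \tag{2}
$$

Secs. III and IV make no assumption on the state or on $F$, which is absorbed into $w_j$. The constants $c$ and $C$ there depend only on $d$.

For the pulse response we start from the grand canonical state $\rho\propto e^{-\beta H}$, with $T=1/\beta$, and switch on the force at time zero. We then assume

$$
T\ge t,\qquad |F|\le t,\qquad \theta\equiv t\tau>0\ \text{fixed}, \tag{3}
$$

and allow constants to depend on $\theta$ as well. The value of $C$ may change from line to line. No constant depends on $U$, $w_j$ or $\Lambda$.

## III. Resonant Clusters

In this section we show that resonances which move charge are rare. Degeneracies that only rearrange spins need not be counted.

Fix an integer $m\ge1$ and an energy $\delta>0$. A *patch* is a connected set $S\subset\Lambda$ with $2\le|S|\le m+1$. Its on-site energy $E_S(\eta)$ depends only on the charges $\eta\in\{0,1,2\}^S$. Define

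$$
\gamma_S=\min_{\eta\ne\eta'}|E_S(\eta)-E_S(\eta')| .
$$

Each difference contains some $\epsilon_j$ with a non-zero integer coefficient. Its modulus is therefore below $u$ with probability at most $2u/\Delta$, whatever $U$ and $w_j$ are. There are at most $9^{m+1}/2$ pairs $\{\eta,\eta'\}$. A site belongs to at most $(2d)^{2m}$ patches, since each is the range of a walk of $2m$ steps from that site. Hence

$$
\sum_{S\ni j}{\rm Prob}(\gamma_S<u)\le p\,\frac u\delta,\qquad p\equiv9(36d^2)^m\frac\delta\Delta . \tag{4}
$$

The prefactor is exponential in $m$ rather than $m^d$. This is why the power of $L$ in our time scale does not depend on dimension.

Call $S$ resonant if $\gamma_S<\delta$. The *cluster* $\mathcal C_j$ is the union of all patches reached from $j$ by chains of overlapping resonant patches. It is empty if no resonant patch contains $j$. Clusters are connected, and distinct clusters are disjoint. We also define $\xi_j=\max_{S\ni j}\min(1,\delta/\gamma_S)$. We claim that if $p(4m+1)^d\le1/2$, then

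$$
\mathbb E\,\xi_j\le p\,[1+\ln(1/p)],\qquad \mathbb E|\mathcal C_j|\le Cm^dp . \tag{5}
$$

The first bound follows by integrating ${\rm Prob}(\xi_j>u)\le\min(1,p/u)$ over $0<u<1$.

For the second, let $\ell$ be the largest number of patches in a shortest chain from $j$ to a site of $\mathcal C_j$. Suppose $\ell\ge2k-1$. The patches $S_1,S_3,\dots,S_{2k-1}$ of that chain are disjoint, since otherwise it could be shortened. Their resonances are therefore independent. We can mark one site in each, starting with $j$, so that consecutive marks are at most $2m$ apart. Summing over marks and patches gives

$$
{\rm Prob}(\ell\ge2k-1)\le p\,[p(4m+1)^d]^{k-1}\le2^{1-k}p .
$$

Since $|\mathcal C_j|\le(2m\ell+1)^d$, Eq. (5) follows.

## IV. Dynamics from Dressed Charges

This section proves that charge is frozen. For $\Omega\subset\Lambda$ let $N_\Omega=\sum_{j\in\Omega}n_j$, and let $\partial\Omega$ be the sites of $\Omega$ with a neighbor in $\Lambda\setminus\Omega$. We show that there are $c,C>0$ such that, for every $\Omega$,

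$$
\boxed{\ \mathbb E\sup_{0\le s\le\tau}\|N_\Omega(s)-N_\Omega\|\le|\partial\Omega|\,\alpha L\,e^{C\sqrt{\ln(e+t\tau)}}\quad\text{if }\ \ln(e+t\tau)\le cL^2.\ } \tag{6}
$$

The operator norm is taken before the average. The bound therefore holds for all initial states, including states that depend on the disorder.

As in Refs. [9,10], we dress $N_\Omega$ with a finite-order Schrieffer-Wolff transformation. We use local norms as in Ref. [17] and a smooth frequency filter as in Ref. [18].

An *interaction of order* $k\le m$ is a sum $A=\sum_SA_S$ over patches with $|S|\le k+1$, where $A_S$ acts on $S$ and commutes with $N_S$. Terms on disjoint patches commute. We use the norms

$$
|A|_\infty=\max_j\sum_{S\ni j}\|A_S\|,\qquad |A|_1=\sum_S\|A_S\| .
$$

The hopping has order one and $|K|_\infty\le4dt$. If $A$ and $B$ have orders $k$ and $l$ with $k+l\le m$, then $[A,B]$ has order $k+l$. Summing over overlapping patches gives, for either norm,

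$$
|[A,B]|_{1,\infty}\le\kappa\,|A|_\infty|B|_{1,\infty},\qquad\kappa=2(m+2). \tag{7}
$$

Fix a smooth even function $\chi$ that equals one near zero and vanishes outside $(-1,1)$. Let $\zeta(x)=[1-\chi(x)]/x$, $\mathcal L=[H_0,\cdot\,]$ and $\delta_S=\max(\delta,\gamma_S)$. For an interaction $\Psi$ define

$$
Z_S=\chi(\mathcal L/\delta_S)\Psi_S,\qquad G_S=\delta_S^{-1}\zeta(\mathcal L/\delta_S)\Psi_S , \tag{8}
$$

so that $[G_S,H_0]+\Psi_S=Z_S$.

Both $\chi$ and $\zeta$ are square integrable together with their derivatives, so their Fourier transforms are integrable. Thus $Z_S$ and $G_S$ are weighted integrals of $e^{iH_0s}\Psi_Se^{-iH_0s}$. They act on $S$, commute with $N_S$, and obey

$$
\|\Psi_S-Z_S\|\le M\|\Psi_S\|,\qquad\|G_S\|\le M\|\Psi_S\|/\delta_S , \tag{9}
$$

with an absolute constant $M\ge1$.

Now introduce a formal variable $z$ and $G=\sum_{k=1}^mz^kG_k$. Let $\Psi_k$ be the coefficient of $z^k$ in

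$$
z\,e^{{\rm ad}_G}K+\sum_{r\ge1}\frac{{\rm ad}_G^{\,r}[G,H_0]}{(r+1)!},\qquad{\rm ad}_G=[G,\cdot\,]. \tag{10}
$$

It has order $k$ and involves only $G_1,\dots,G_{k-1}$. Applying Eq. (8) to $\Psi_k$ defines $G_k$ and $Z_k$ recursively, and

$$
e^{{\rm ad}_G}(H_0+zK)=H_0+\sum_{k=1}^mz^kZ_k+O(z^{m+1}). \tag{11}
$$

We choose $\delta=64\,dM^2\kappa\,e^m\,t$ and put $y_k=\kappa M|\Psi_k|_\infty/\delta$, so that $\kappa|G_k|_\infty\le y_k$. Appendix A shows that

$$
\sum_{k=1}^my_ke^{mk}\le\frac1{8M}. \tag{12}
$$

Next we move the boundary of $\Omega$ around the resonances by setting $\Omega'=\Omega\cup\bigcup_{j\in\partial\Omega}\mathcal C_j$. Every cluster lies entirely inside or entirely outside $\Omega'$. It follows that every $Z_{k,S}$ commutes with $N_{\Omega'}$:

- If $S$ is resonant, it lies in one cluster, and $Z_{k,S}$ conserves $N_S$.
- If $S$ is not resonant, $Z_{k,S}$ only connects energies closer than $\gamma_S$. It then conserves each $n_j$, although it may exchange spins.

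Let $Q_k$ be the coefficient of $z^k$ in $e^{-{\rm ad}_G}N_{\Omega'}$. By Eq. (11), this series commutes with $H_0+zK$ through order $m$. Hence $[H_0,Q_k]+[K,Q_{k-1}]=0$ for $1\le k\le m$. The dressed charge $Q=\sum_{k=0}^mQ_k$ therefore satisfies the exact relation

$$
[H,Q]=[K,Q_m]. \tag{13}
$$

To bound $Q_k$ we start from the innermost commutator $[G_{k,S},N_{\Omega'}]$. It vanishes unless $S$ contains a site of $\partial\Omega$ or of $\Omega'\setminus\Omega$. Its norm is at most $\kappa\|G_{k,S}\|$, because $\|n_j-1\|=1$. Using Eq. (9) and $\delta/\delta_S\le\xi_j\le1$ for $j\in S$, we find

$$
|[G_k,N_{\Omega'}]|_1\le y_kR,\qquad R\equiv\sum_{j\in\partial\Omega}\left(\xi_j+|\mathcal C_j|\right).
$$

Each further commutator with $G_l$ costs a factor $y_l$. Equation (12) then gives

$$
\sum_{k=1}^me^{mk}|Q_k|_1\le(e^{1/8}-1)R\le R .
$$

Consequently $\|Q-N_\Omega\|\le3R$ and $\|[K,Q_m]\|\le4d\kappa tRe^{-m^2}$. For every disorder realization and every $s\ge0$,

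$$
\|N_\Omega(s)-N_\Omega\|\le R\left(6+4d\kappa\,ts\,e^{-m^2}\right). \tag{14}
$$

Finally, take $m=\lceil\sqrt{\ln(e+t\tau)}\,\rceil$, so that $t\tau e^{-m^2}\le1$. Our choice of $\delta$ gives $\alpha\le p\le C^m\alpha$. The condition in Eq. (6) implies $L\ge c^{-1/2}$ and $m\le2\sqrt c\,L$. For small enough $c$ we therefore have $p(4m+1)^d\le1/2$. Equation (5) yields $\mathbb ER\le|\partial\Omega|\,C^m\alpha L$, which proves Eq. (6).

## V. Connection to Two-Site Dynamics

We now turn to the pulse, under the conditions of Eq. (3). In this section we show that the current on a bond may be evolved as if the bond were isolated.

Let $b=(1,2)$ be a bond with $x_2=x_1+1$ and hopping term $K_b$. Its current is $I=i[K_b,n_2]$, and $\dot X$ is the sum of these currents. Operators now evolve with $H_F$. Time reversal gives $\langle I\rangle=0$. Since $\rho$ commutes with $H$, we have $d\langle I(s)\rangle/ds=iF\langle[I(s),X]\rangle$. Thus, to all orders in $F$,

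$$
\langle I(\tau)\rangle=iF\langle[q,X]\rangle,\qquad q=\int_0^\tau I(s)\,ds . \tag{15}
$$

Let $W$ be the hopping on bonds with exactly one end in $b$. A prime denotes evolution with $H_F'=H_F-W$, so $q'$ acts only on $b$.

We split $I$ and $W$ into finitely many components $I_\omega$ and $W_{\omega'}$ between definite charge configurations. Each component $O$ has a frequency $\omega$, defined by $[H_0-FX,O]=\omega O$. Let $g(\omega)=\min(1,t/|\omega|)$. If $\omega$ contains $\epsilon_j$ with a non-zero integer coefficient, the average over $\epsilon_j$ alone obeys

$$
\mathbb E_j\,g(\omega)\le C\alpha L . \tag{16}
$$

Suppose $O$ conserves charge, has frequency $\omega$, and acts on at most three sites. For $H_1,H_2\in\{H_F,H_F'\}$ we have $\|H_1O-OH_2-\omega O\|\le Ct\|O\|$. Integrating this relation when $|\omega|>t$, and using the trivial bound otherwise, gives

$$
\Big\|\int_0^se^{iH_1s'}Oe^{-iH_2s'}ds'\Big\|\le\frac Ct\|O\|\,g(\omega),\qquad s\le\tau . \tag{17}
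$$

In particular, $\|q'\|\le C\sum_\omega g(\omega)$. Duhamel's formula and Eq. (17) also give $\|e^{iH_Fs}e^{-iH_F's}-1\|\le C\sum_{\omega'}g(\omega')$. For any operator $A$, therefore,

$$
\|A(s)-A'(s)\|\le C\|A\|\sum_{\omega'}g(\omega'). \tag{18}
$$

The equation of motion for $I_\omega$ integrates to

$$
i\omega q_\omega=I_\omega(\tau)-I_\omega-i\int_0^\tau[K_b+W,I_\omega](s)\,ds .
$$

We subtract the primed equation, in which $W$ is absent. Equation (18) bounds the terms common to both. Equation (17) bounds each non-zero $[W_{\omega'},I_\omega]$, which has frequency $\omega+\omega'$. The result is

$$
\|q_\omega-q'_\omega\|\le C\,g(\omega)\sum_{\omega'}\left[g(\omega')+g(\omega+\omega')\right]. \tag{19}
$$

For $|\omega|\le t$ this follows directly from Eq. (18). Both $\omega'$ and $\omega+\omega'$ contain the energy of a site outside $b$, while $\omega$ does not. Averaging over that site first gives $\mathbb E\|q-q'\|\le C\alpha^2L^2$.

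The thermal state supplies one more small factor. We have

$$
[\rho,n_j]=-\beta\int_0^1\rho^u[K,n_j]\rho^{1-u}du ,
$$

so Hölder's inequality gives $|\langle[A,n_j]\rangle|\le C\beta t\|A\|$. We may subtract from $A$ the average of $e^{iun_j}Ae^{-iun_j}$ over $|u|\le\pi$. This leaves $[A,n_j]$ unchanged, and the difference has norm at most $(\pi/2)\|[A,n_j]\|$. Hence

$$
|\langle[A,n_j]\rangle|\le C\beta t\,\|[A,n_j]\| . \tag{20}
$$

For distant sites we use the fermionic Lieb-Robinson bound (Theorem 3.1 of Ref. [19]), with the on-site terms removed in the interaction picture. It gives $\|[I(s),n_j]\|\le Ct\,e^{Cts-r_j}$ for either evolution, where $r_j$ is the distance from $j$ to $b$.

Since $q-q'$ conserves the total charge, we can replace $X$ by $\sum_j(x_j-x_1)n_j$. We apply Eq. (20) to $A=q-q'$, using our bound on $\|q-q'\|$ for $r_j\le2L$ and the Lieb-Robinson bound beyond. This gives

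$$
\mathbb E\,|\langle[q-q',X]\rangle|\le C\beta t\,\alpha^2L^{d+3}. \tag{21}
$$

## VI. Initial State

It remains to average $Y=i[q',X]=i[q',n_2]$ in the Gibbs state of the full lattice. We show here that first order in the hopping near $b$ is enough.

Let $H_{\rm at}=H-K_b-W$, in which sites 1 and 2 are isolated, and let $\Xi={\rm Tr}\,e^{-\beta H_{\rm at}}$. We expand ${\rm Tr}(e^{-\beta H}Y)$ in a Dyson series in $K_b+W$. The zeroth order vanishes because every matrix element of $Y$ changes $n_2$.

The two values of $n_2$ on either side of $Y$ differ in energy by at least

$$
\gamma=\min(|\mu_2|,|\mu_2+U|,|2\mu_2+U|).
$$

The projector $\Pi$ on the higher one obeys ${\rm Tr}(e^{-\beta H_{\rm at}}\Pi)\le2e^{-\beta\gamma}\,\Xi$. In Hölder's inequality, the adjacent imaginary-time interval, of length $u$, thus carries a factor of at most $2e^{-u\gamma}$. The term of order $k\ge1$ is then at most

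$$
\Xi\,\|Y\|\,(Ct)^k\min(\beta,1/\gamma)\,\frac{\beta^{k-1}}{(k-1)!}.
$$

We also have $\Xi/{\rm Tr}\,e^{-\beta H}=1+O(\beta t)$ and $\beta t\le1$. So $\langle Y\rangle$ differs from the first-order term, divided by $\Xi$, by at most $C\beta t\,g(\gamma)\|q'\|$. Averaging over $\epsilon_1$ and then $\epsilon_2$ bounds this error by $C\beta t\,\alpha^2L^2$.

Only $K_b$ contributes at first order, since $W$ changes the charge on $b$. There are four channels $\lambda$, labeled by the charges $(n_1,n_2)$:

$$
(1,0)\leftrightarrow(0,1),\quad(2,1)\leftrightarrow(1,2),\quad(1,1)\leftrightarrow(2,0),\quad(1,1)\leftrightarrow(0,2).
$$

Let $I_\lambda$ be the part of $I$ in channel $\lambda$, including both directions. Let $\rho_a$ and $\rho_{a'}$ be the zero-hopping probabilities of two states of the bond that it connects, and set $\bar\rho_\lambda=\int_0^1\rho_a^u\rho_{a'}^{1-u}du$. Since $-Y_{aa'}(K_b)_{a'a}=q'_{aa'}I_{a'a}$, Eqs. (15) and (21) give

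$$
\mathbb E\langle I(\tau)\rangle=\beta F\sum_\lambda\mathbb E[\bar\rho_\lambda\Gamma_\lambda]+O\!\left(|F|\beta t\,\alpha^2L^{d+3}\right),\qquad\Gamma_\lambda={\rm Tr}_b(I_\lambda q'). \tag{22}
$$

The trace runs over the 16 states of the bond.

## VII. Center-of-Mass Dynamics: Comparison with Hubbard-Band Theory

This section collects the results for the center of mass. We first bound its drift at all times and then give its velocity after a pulse.

Up to a multiple of the conserved total charge, $X$ is a sum of half-space charges $N_{\{x_j>r\}}$. Their boundaries are disjoint, so Eq. (6) holds for $X$ with $|\partial\Omega|$ replaced by $N_s$. After decreasing $c$, the bound is at most $N_s\alpha^{1/2}$ throughout its range.

For $cL^2\ge2$ this range includes $t\tau=e^{cL^2/2}$. The norm $\|X(\tau)-X\|$ is subadditive in $\tau$. For every force, every $N$-atom initial state and **all** $\tau>0$, the time-averaged velocity therefore obeys

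$$
\boxed{\ \mathbb E\,\frac{|\langle X(\tau)-X\rangle|}{N\tau}\le\frac{N_s}{N}\sqrt{\frac t\Delta}\left[\frac1\tau+t\,e^{-\frac c2\ln^2(\Delta/t)}\right].\ } \tag{23}
$$

At fixed density the thermodynamic limit can be taken before $\tau\to\infty$.

For the pulse, let $P_j(\mu)=P(\mu-w_j)$. The probabilities of a given empty, singly occupied or doubly occupied state of an isolated site are

$$
(f_0,f_1,f_2)(\mu)=\frac{(1,\ e^{-\beta\mu},\ e^{-\beta(2\mu+U)})}{1+2e^{-\beta\mu}+e^{-\beta(2\mu+U)}} .
$$

Appendix B carries out the average in Eq. (22). Under the conditions of Eq. (3), the result is

$$
\boxed{\ \mathbb E\langle I(\tau)\rangle=4\pi\beta Ft^2\left[A_bJ_0(2\theta)+B_b\,\mathcal J(\theta,U/t)\right]+O\!\left(|F|\beta t\,\alpha^2L^{d+3}\right),\ } \tag{24}
$$

where $J_0$ is the Bessel function and

$$
\begin{aligned}
A_b&=\int d\mu\,P_1(\mu)P_2(\mu)\,f_1(\mu)\,[f_0(\mu)+f_2(\mu)],\\
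B_b&=\int d\mu\,[P_1(\mu)P_2(\mu+U)+P_2(\mu)P_1(\mu+U)]\,f_1(\mu)f_1(\mu+U).
\end{aligned} \tag{25}
$$

Summing over the bonds along $x$ and dividing by $N$ gives $V_{\rm C.O.M.}$ in the trap.

The function $\mathcal J$ describes the two-atom singlet states. Let $E_l$ and $|l\rangle$ be the eigenvalues and eigenvectors of

$$
H_{\rm s}(\nu)=\begin{pmatrix}U-\nu&-\sqrt2t&0\\-\sqrt2t&0&-\sqrt2t\\0&-\sqrt2t&U+\nu\end{pmatrix},
$$

and let $D={\rm diag}(-1,0,1)$. Then, as an improper integral,

$$
\mathcal J=\frac1{8\pi t^2}\int_{-\infty}^\infty d\nu\sum_{l,l'}(E_l-E_{l'})\sin[(E_l-E_{l'})\tau]\,|\langle l|D|l'\rangle|^2 . \tag{26}
$$

It equals $J_0(2\theta)$ at $U=0$. For $|U|\ge2t$ it equals $J_0(2\sqrt2\,\theta)+O[(t/|U|)\ln(|U|/t)]$.

When the chemical potential lies in the bulk of the local disorder distribution, $A_b$ is of order $\min(T,\Delta)/\Delta^2$. Away from zeros of the bracket, the relative error in Eq. (24) is then $O[tL^{d+3}/\min(T,\Delta)]$. The formula is thus asymptotically exact as $\Delta/t\to\infty$ with $T\gg tL^{d+3}$, for example at fixed $T/\Delta$.

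The integrals are elementary for box disorder with no trap and $U\gg T$. Suppose first that the box extends many $T$ beyond both $\mu=0$ and $\mu=-U$. Each of these two energies contributes $T/(2\Delta^2)$ to $A_b$, and

$$
B_b\simeq\frac{2T}{\Delta^2}\int_0^\infty\frac{du}{(2+u)(1+2u)}=\frac{4\ln2}{3}\frac T{\Delta^2}.
$$

Therefore

$$
\mathbb E\langle I(\tau)\rangle\simeq4\pi F\frac{t^2}{\Delta^2}\left[J_0(2t\tau)+\frac{4\ln2}3J_0(2\sqrt2\,t\tau)\right]. \tag{27}
$$

If instead the lower edge of the box lies well between $-U$ and $0$, only the lower Hubbard band is occupied. Then

$$
\mathbb E\langle I(\tau)\rangle\simeq2\pi F\frac{t^2}{\Delta^2}J_0(2t\tau). \tag{28}
$$

These formulas revise the picture of Ref. [13] in three ways.

1. **There is no critical disorder beyond which the pulse response vanishes.** At a generic pulse length it decays as a power of $\Delta$. It also changes sign with pulse length, so a null result at one pulse length does not locate a mobility edge.

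2. **The density does not renormalize the tunneling frequency.** The uniform-density effective model of Ref. [13] has free lower-band quasiparticles with hopping $t(1-\langle n\rangle/2)$. Equation (24) at $U=0$ assigns it the time dependence $J_0[2t(1-\langle n\rangle/2)\tau]$. The full model gives $J_0(2t\tau)$ in Eq. (28), because an atom tunnels to an empty resonant neighbor with its bare amplitude.

3. **A temperature-independent response does not require many-body localization.** Equations (27) and (28) contain no $T$, yet they follow from two-site dynamics at short times.

## VIII. Discussion

We have shown that strong disorder suppresses mass transport in the full Anderson-Hubbard model beyond all orders in $t/\Delta$. This puts the suppression found in Refs. [12,13] on a rigorous footing at strong disorder, and extends it from the pulse time to times $t^{-1}\exp(cL^2)$. Taking $\Omega$ to be a single site in Eq. (6) shows that the whole density profile is frozen.

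The prefactor $\alpha L$ in Eq. (6) cannot be improved in general. For one atom on two sites with detuning $\nu$, the supremum over $s\le1/t$ is of order $g(\nu)$, whose average is of order $\alpha L$.

The restriction to charge is also necessary. Two singly occupied sites have an exchange coupling $4t^2U/(U^2-\nu^2)$ [8]. At fixed $U\ne0$ they swap spins in a time that is only polynomial in $\Delta/t$. A static Anderson model for each spin species misses this separation of time scales.

We have not proved localization for infinite times, and Refs. [6,8] give reasons to expect that it fails. Equation (23) bounds the drift that any such mechanism can produce.

Our constants are not optimized. The error bounds are not small for the parameters of Ref. [13], where $\Delta/t\lesssim50$ and $T\lesssim4t$, so we do not claim a controlled fit to the data of Ref. [12]. Like Ref. [13], we neglect spatial correlations of the speckle. Equation (24) could be tested by varying the pulse length at stronger disorder and higher temperature.

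## Appendix A: Bound on the Schrieffer-Wolff Series

Here we prove Eq. (12). Let $y(z)=\sum_ky_kz^k$. In Eq. (10) each ${\rm ad}_G$ costs a factor $y(z)$, by Eq. (7). Equation (9) gives $|[G_k,H_0]|_\infty\le M|\Psi_k|_\infty$, and $K=\Psi_1$. Coefficient by coefficient, through order $m$,

$$
y(z)\le y_1z+(1+M)\,y(z)\sum_{r\ge1}y(z)^r .
$$

The coefficient of $z^k$ in the last term involves only $y_1,\dots,y_{k-1}$. Our choice of $\delta$ gives $y_1e^m\le1/(16M)$. If the partial sums $\sigma_k=\sum_{l\le k}y_le^{ml}$ satisfy $\sigma_{k-1}\le1/(8M)$, then

$$
\sigma_k\le\frac1{16M}+\frac{2M\sigma_{k-1}^2}{1-\sigma_{k-1}}\le\frac1{16M}+\frac{4M}{64M^2}=\frac1{8M}.
$$

Equation (12) follows by induction.

## Appendix B: Disorder Average of the Two-Site Response

This section derives Eq. (24) from Eq. (22). Each $\Gamma_\lambda$ depends on the disorder only through $\nu=\mu_2-\mu_1-F$. The detunings of the four channels are $\omega_\lambda=\nu,\ \nu,\ \nu-U,\ \nu+U$.

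For a two-level system with coupling $h$ and detuning $\omega$,

$$
\Gamma^{(h)}(\omega)=2h^2\,\frac{\sin(\tau\sqrt{\omega^2+4h^2})}{\sqrt{\omega^2+4h^2}},\qquad\int\Gamma^{(h)}d\omega=2\pi h^2J_0(2h\tau). \tag{B1}
$$

The integral follows from $\omega=2h\sinh u$ and $J_0(x)=(2/\pi)\int_0^\infty\sin(x\cosh u)\,du$. For $h=t$ or $\sqrt2t$, integration by parts bounds its tail beyond $|\omega|$ by $Ct^2g(\omega)$.

The first two channels each consist of two spin copies of this system. Thus $\Gamma_\lambda=2\Gamma^{(t)}$, with integral $4\pi t^2J_0(2\theta)$.

The last two channels lie in the singlet sector $H_{\rm s}(\nu)$, since triplets cannot hop. Their sum is the integrand of Eq. (26). The reflection $\nu\to-\nu$ exchanges them, so each integrates to $4\pi t^2\mathcal J$.

To control these two channels we repeat the derivation of Eq. (19), with the coupling of the other channel in the role of $W$. The only non-zero commutators with that coupling connect $(2,0)$ and $(0,2)$, and have frequency $\pm2\nu$. Also, the decoupled $q'$ of one channel has zero trace against the current of the other. Hence $\Gamma_\lambda=\Gamma^{(\sqrt2t)}(\omega_\lambda)+e_\lambda$, with

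$$
|e_\lambda|\le Ct\,\big[g(\nu-U)g(\nu+U)+g(2\nu)g(\nu-U)+g(2\nu)g(\nu+U)\big]. \tag{B2}
$$

The integral of $|e_\lambda|$ is at most $Ct^2$, so Eq. (26) converges. For $|U|\ge2t$ it is $O[(t^3/|U|)\ln(|U|/t)]$, which gives the large-$U$ form of $\mathcal J$. At $U=0$, $H_{\rm s}$ describes a spin one in a field of magnitude $\sqrt{\nu^2+4t^2}$. The two channels then sum to $4\Gamma^{(t)}$, so $\mathcal J=J_0(2\theta)$.

We now write

$$
\mathbb E[\bar\rho_\lambda\Gamma_\lambda]=\int d\nu\,\phi_\lambda(\nu+F)\Gamma_\lambda(\nu),\qquad
\phi_\lambda(v)=\int d\mu\,P_1(\mu)P_2(\mu+v)\,\bar\rho_\lambda(\mu,\mu+v).
$$

The weight $\phi_\lambda$ varies slowly. Indeed, $\bar\rho_\lambda\le1$ and $|\partial\bar\rho_\lambda/\partial\mu_2|\le2\beta\bar\rho_\lambda$. Bounding the site-2 probabilities by one gives $\beta\bar\rho_\lambda\le\min(\beta,1/|x|)\le g(x)/t$, where $x=\mu_1$ or $\mu_1+U$ is the energy change on site 1. Equation (16) and the bounded variation of $P$ then imply

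$$
0\le\phi_\lambda\le\frac1\Delta,\qquad|\phi_\lambda'|\le\frac{CL}{\Delta^2},\qquad\int|\phi_\lambda'|\,dv\le\frac{CL}\Delta . \tag{B3}
$$

Let $\phi(\omega)$ denote the weight as a function of the channel's own detuning. We replace it by $\phi(0)$ and bound the error. For the two-level part, integration by parts and the tail bound give an error of at most

$$
Ct^2\int|\phi'(\omega)|\,g(\omega)\,d\omega\le Ct\,\alpha^2L^2 ,
$$

where we split the integral at $|\omega|=\Delta$.

For the part $e_\lambda$ we use $|\phi(\omega)-\phi(0)|\le CL\min(|\omega|,\Delta)/\Delta^2$. Each product $g(\omega_1)g(\omega_2)$ in Eq. (B2) has $|\omega_\lambda|\le|\omega_1|+|\omega_2|$. Therefore

$$
\min(|\omega_\lambda|,\Delta)\,g(\omega_1)g(\omega_2)\le t\min(1,\Delta/|\omega_1|)\,g(\omega_2)+(1\leftrightarrow2).
$$

By the rearrangement inequality, the $\nu$ integral of the right side is largest when the two peaks coincide, where it is $O(t^2L)$. This error is again at most $Ct\,\alpha^2L^2$, uniformly in $U$.

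Finally, dropping $F$ from the argument of $\phi_\lambda$ costs at most $Ct\,\alpha^2L$, because $|F|\le t$. The weights are then evaluated at $v=0,0,U,-U$, where $\rho_a=\rho_{a'}$. The first two sum to $A_b$ and the last two to $B_b$. After multiplication by $\beta F$, all these errors lie within that of Eq. (22). This proves Eq. (24).
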